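\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\uH}{\mathbb H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cA}{\mathscr A}
\newcommand{\cB}{\mathscr B}
\newcommand{\cC}{\mathscr C}
\newcommand{\cD}{\mathscr D}
\newcommand{\cF}{\mathscr F}
\newcommand{\cR}{\mathscr R}
\newcommand{\cV}{\mathscr V}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title[3-torsion CM points at the optimal scale]
{Equidistribution of 3-torsion CM points at the optimal scale}
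\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the CM points of ideal classes of order 3, in imaginary quadratic fields of discriminant at most $X$ in size, equidistribute in every hyperbolic ball whose radius is large compared with $X^{-1/4}$ and whose height is small compared with $X^{1/6}$. This extends a theorem of Hough on test functions of fixed shape. Both exponents are best possible and no factor $X^\epsilon$ is lost. Away from the cusp, the condition on the radius is necessary as well as sufficient.
\end{abstract}

\maketitle

\section{Introduction}

For a fundamental discriminant $-D<0$, let $H_k(-D)$ be the set of ideal classes of exact order $k$ in $\Q(\sqrt{-D})$. An ideal is a lattice in $\C$, so each class determines a CM point on the modular surface $\Gamma\backslash\uH$, where $\Gamma=\SL_2(\Z)$. By Duke's theorem \cite{Du} the CM points of the whole class group equidistribute for the probability measure
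\[
d\mu=\frac3\pi\frac{dx\,dy}{y^2}.
\]
For odd $k>1$, Cohen and Lenstra \cite{CL} predict that $|H_k(-D)|$ has mean value 1. For $k=3$ this is a theorem of Davenport and Heilbronn \cite{DH}. Hough \cite{Ho} proposed a statement which combines the two phenomena.

\begin{conjecture}[Hough]
Let $k>1$ be odd and let $K\in C_c(\Gamma\backslash\uH)$. The sum of $K$ over the CM points of $H_k(-D)$, averaged over $D\le X$, tends to $\int K\,d\mu$ as $X\to\infty$.
\end{conjecture}

The main theorem of \cite{Ho} is the case $k=3$, with a test function that may be moved into the cusp as far as height $X^{1/6-\epsilon}$. As Hough observed, there are no points of order 3 above height $X^{1/6}$.

The cusp is not the only place that these points avoid. We shall see that each fixed CM point is surrounded by a punctured disc of radius $\asymp X^{-1/4}$ which contains none of them, although its area calls for about $X^{1/2}$. Our main result is that \emph{every} ball receives its share of points once it is large compared with these holes and low compared with the empty part of the cusp. The paper concerns $k=3$; we do not prove the conjecture for larger $k$.

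\section*{Notation and conventions}

We write $\cF$ for the standard fundamental domain, taken to contain one point of each orbit, and $Y(z)=\max_{g\in\Gamma}\Im gz$ for the height of $z$. Hyperbolic distance is $\dist$, and $\cB(z,r)\subset\uH$ is the closed ball, so that $\mu(\cB(z,r))=12\sinh^2(r/2)$. The letter $p$ denotes a prime. Implied constants are absolute unless a dependence is indicated.

\section{Precise statement of results}

Fix a non-empty union of the classes $1\bmod4$, $8\bmod16$ and $12\bmod16$. Let $\cD$ be the set of $D>0$ such that $-D$ is a fundamental discriminant in this union, and let $c_\cD$ be the density of $\cD$. For the family of all imaginary quadratic fields $c_\cD=3/\pi^2$. The family treated in \cite{Ho} is $8\bmod 16$. For $\Omega\subset\uH$, let $N(X;\Omega)$ be the number of points of $\Omega$ that lie over the CM point of a class in $H_3(-D)$, for some $D\in\cD$ with $D\le X$.

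\begin{theorem}\label{main}
Let $z\in\uH$ and $0<r\le1$, and suppose that
\begin{equation}\label{rho}
\rho=X^{1/4}\min\left(r,\,Y(z)^{-3/2}\right)\ge1.
\end{equation}
Then, with an absolute implied constant,
\[
N(X;\cB(z,r))=c_\cD X\,\mu(\cB(z,r))\left(1+O(\rho^{-1/5})\right).
\]
\end{theorem}

Thus equidistribution holds whenever $rX^{1/4}\to\infty$ and $Y(z)=o(X^{1/6})$, with no Diophantine condition on $z$. In particular, every point of a fixed compact set is within $O(X^{-1/4})$ of a CM point of order 3 with $D\le X$. We also recover \cite[Theorem 2.1]{Ho}, without the $\epsilon$ in its range and without smoothing in $D$.

\begin{corollary}\label{cusp}
Let $K\in C_c(\R/\Z\times\R^+)$ and $1\le T=o(X^{1/6})$. Summing over the points counted by $N$, taken modulo $z\mapsto z+1$, we have
\[
\sum_zK\left(\Re z,\frac{\Im z}T\right)=\frac{c_\cD X}T\left(\int K\,d\mu+o(1)\right).
\]
\end{corollary}

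The condition on the radius cannot be weakened on any open set.

\begin{theorem}\label{sharp}
Let $\Omega\subset\uH$ be non-empty, open and relatively compact, and let $0<r_0(X)\le1$. The relation
\[
N(X;\cB(z,r))\sim c_\cD X\mu(\cB(z,r))
\]
holds uniformly for $z\in\Omega$ and $r_0(X)\le r\le1$ if and only if $r_0(X)X^{1/4}\to\infty$.
\end{theorem}

The obstruction is a repulsion which is present for every odd order.

\begin{proposition}\label{hole}
Let $k\ge3$ be odd and let $z_0\in\uH$ be imaginary quadratic. If $z\ne z_0$ lies over the CM point of a class in $H_k(-D)$, then
\[
\dist(z,z_0)\gg_{k,z_0}D^{-\frac{k-2}{2k-2}}.
\]
\end{proposition}

Our argument also applies to totally real cubic fields. The shape of such a field is the similarity class of the projection of its ring of integers orthogonal to 1. We regard it as a point with $0\le x\le\frac12$ and $|z|\ge1$.

\begin{theorem}\label{fields}
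Let $z,r,\rho$ be as in Theorem \ref{main}, with $\cB(z,r)$ in the interior of this region. The number of totally real cubic fields of discriminant at most $X$ with shape in $\cB(z,r)$ is
\[
\frac{X}{6\zeta(3)}\,\mu(\cB(z,r))\left(1+O(\rho^{-1/5})\right).
\]
\end{theorem}

The closest earlier result is \cite[Theorem 3.1]{Ho}, which bounds Weyl sums uniformly in the horizontal frequency. At bounded height it resolves the real parts of the points down to intervals of length $X^{-1/12+\epsilon}$, the vertical test function being fixed. Theorem \ref{main} reaches sets of measure just above $X^{-1/2}$. For cubic fields, equidistribution of shapes in fixed sets is due to Terr \cite{Te}; see also Bhargava and Harron \cite{BH}. Hough \cite{Ho2} and Hough and Lee \cite{HL} obtained power savings in the Weyl sums of a fixed cusp form and a fixed Eisenstein series, respectively. For the full class group, shrinking sets were studied by Young \cite{Yo} and by Humphries and Radziwi\l\l\ \cite{HR}.

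What is optimal in Theorem \ref{main} is the uniform range. We have not optimized the exponent $\frac15$, and for a fixed smooth test function the error terms of \cite{Ho,Ho2,HL} are smaller, as is that of \cite{BTT} for the total count. We also leave open whether smaller radii are admissible when $Y(z)\to\infty$.

\section{Discussion of method}

We work with binary cubic forms $F=f_0u^3+f_1u^2v+f_2uv^2+f_3v^3$. Let $\cV$ be the lattice of integral forms and $\cV^*$ the sublattice on which $3\mid f_1,f_2$. The Hessian $Q_F=\frac1{36}(F_{uv}^2-F_{uu}F_{vv})$ is given by
\[
9Q_F=(f_1^2-3f_0f_2)u^2+(f_1f_2-9f_0f_3)uv+(f_2^2-3f_1f_3)v^2.
\]
It is integral on $\cV^*$, and it vanishes exactly when $F$ is a multiple of a cube. Its discriminant is $-D(F)$, where $D(F)=\Disc(F)/27$. We call $F$ singular if $D(F)=0$. If $D(F)>0$ then $Q_F$ is positive definite, and we let $z_F\in\uH$ be the root of $Q_F(u,1)$. Put
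\[
\cR(X;\Omega)=\{F\in\cV\otimes\R:0<D(F)\le X,\ z_F\in\Omega\}.
\]

For each $p$ let $\Sigma_p\subset\cV$ be a union of classes modulo $p^2$ (modulo $p^5$ if $p\le3$), of density $\sigma_p$. For $p\ge5$ assume that $\Sigma_p$ contains every $F$ with $p^2\nmid\Disc F$. Theorems \ref{main} and \ref{fields} follow from the next statement.

\begin{theorem}\label{forms}
Let $z,r,\rho$ be as in Theorem \ref{main}. The number of irreducible forms in $\cR(X;\cB(z,r))\cap\bigcap_p\Sigma_p$ is
\[
\frac{3\pi^2}2X\mu(\cB(z,r))\Big(\prod_p\sigma_p+O(\rho^{-1/5})\Big).
\]
\end{theorem}

The region is a neighborhood, of thickness about $rX^{1/4}$, of a disc of radius about $X^{1/4}$ in a two-dimensional subspace. Counting its lattice points is easy, and the difficulty is the square-free sieve. The usual uniformity estimate bounds the contribution of the primes $p>Z$ by $O(X/Z)$. At the critical radius this is of use only for $Z>X^{1/2}$, when no primes are left. We therefore need a tail estimate which is local in $z$.

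The primes $p\asymp P$ are treated in two ways. The forms with $p^2\mid\Disc F$ lie in about $P^2$ sublattices, as in Greaves's sieve for binary forms \cite{Gr}. Shrinking the region by a factor $\lambda$ divides its number of points by $\lambda^4$. A sublattice with too many points has them all in a hyperplane, and so loses only a factor $\lambda^3$. Comparing the two counts gives a saving if $P^2<Xr^2$.

For larger $P$ we pass to an overring, following \cite{DH,BST}, and write $pF=f\circ\gamma$ with $\det\gamma=p$. For fixed $f$ the matrix $\gamma$ lies in a convex body of volume about $P^2r^2$. A resultant argument, as in the geometric sieve of Ekedahl and Poonen \cite{Ek,Po}, shows that each line in this body accounts for $O(1)$ primes. After averaging the successive minima over $f$, this gives a saving if $Pr>1$. The two ranges meet precisely when $r\ge X^{-1/4}$. A separate treatment of the small primes avoids any logarithmic loss.

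\section{Parameterization}

The following correspondence goes back to Eisenstein.

\begin{proposition}\label{eisenstein}
Let $-D<-4$ be fundamental. The map $F\mapsto z_F$ is two-to-one from the irreducible $F\in\cV^*$ with $D(F)=D$ onto the points of $\uH$ lying over the CM points of $H_3(-D)$.
\end{proposition}

\begin{proof}
By \cite[Theorem 13]{Bh} and \cite[\S2]{BV}, the map $F\mapsto Q_F$ induces a bijection from the $\Gamma$-classes in $\cV^*$ with $D(F)=D$ to the ideal classes of order dividing 3, and the reducible forms correspond to the trivial class. The stabilizer of $Q_F$ in $\Gamma$ is $\{\pm1\}$, so the fibers are the pairs $\pm F$.
\end{proof}

Given $z\in\uH$, put $w=w_z(u,v)=(u-zv)/\sqrt{\Im z}$. This identifies $\R^2$ with $\C$, preserving area. For $g\in\SL_2(\R)$, the function $w_{gz}\circ g$ is $w_z$ times a constant of modulus one. Every real cubic form is uniquely
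\[
F=\Re\left(Aw^3+3Bw^2\bar w\right),\qquad A,B\in\C.
\]
Set $\|F\|_z=|A|+|B|$. When $D(F)<0$, let $z_F\in\uH$ denote the non-real root of $F(u,1)$.

\begin{lemma}\label{coords}
Let $F\ne0$ and $Y=Y(z)$.
\begin{enumerate}
\item[(i)] If $D(F)>0$ and $\delta=\dist(z,z_F)\le1$, then $|A|\le2D(F)^{1/4}$ and $|B|\le\delta|A|$.
\item[(ii)] If $|B|\le|A|/10$, then $D(F)\asymp|A|^4$ and $\dist(z,z_F)\ll|B|/|A|$. If $|A|\le|B|/10$, then $-D(F)\asymp|B|^4$ and $\dist(z,z_F)\ll|A|/|B|$. In particular, singular forms have $|A|\asymp|B|$.
\item[(iii)] If $z\in\cF$, then $\|F\|_z\asymp\max_j|f_j|Y^{3/2-j}$.
\item[(iv)] If $F\in\cV$, then $\|F\|_z\gg Y^{-3/2}$. Moreover $\|F\|_z\gg1$ if $F$ is non-singular, and $\|F\|_z\gg Y^{3/2}$ if $F$ is irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiation gives
\[
Q_F=a|w|^2+2\Re(bw^2),\qquad a=|A|^2-|B|^2,\quad b=A\bar B-B^2,
\]
so that $D(F)=4a^2-16|b|^2$. This yields the estimates for $D(F)$ in (ii). If $D(F)>0$, the eigenvalues $a\pm2|b|$ of $Q_F$ are positive with ratio $e^{2\delta}$, so $\tanh\delta=2|b|/a$. Hence $t=|B|/|A|$ satisfies
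\begin{equation}\label{tanh}
t\le\frac{2t}{1+t}\le\tanh\delta\le\frac{2t}{1-t}.
\end{equation}
Also $D(F)=4a^2/\cosh^2\delta\ge4|A|^4/\cosh^6\delta$. This proves (i) and the first distance bound in (ii).

For the second, put $\tau=(u-z)/(u-\bar z)$. The equation $F(u,1)=0$ becomes $A\tau^3+3B\tau^2+3\bar B\tau+\bar A=0$. By Rouch\'e's theorem it has a root with $|\tau|\le|A|/|B|$, and $|\tau|=\tanh\frac12\dist(z,u)$.

For (iii), substitute $(u,v)=(Y^{1/2}u',Y^{-1/2}v')$ and note that then $|w|\asymp|u'|+|v'|$. In (iv) we may assume $z\in\cF$. The three claims follow from (iii), the bound $D(F)\ll\|F\|_z^4$, and the fact that irreducible forms have $f_0\ne0$.
\end{proof}

Normalize volume so that $\cV$ has covolume one; the volume element is then $144\,dA\,dB$. The measure $\Omega\mapsto\vol\cR(X;\Omega)$ is $\SL_2(\R)$-invariant. By \eqref{tanh}, the region $\cR(X;\cB(z,r))$ is approximated as $r\to0$ by $4|A|^4\le X$, $|B|\le r|A|/2$, which has volume $\frac92\pi^2r^2X$. Therefore
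\begin{equation}\label{volume}
\vol\cR(X;\Omega)=\frac{3\pi^2}2X\mu(\Omega).
\end{equation}

There is also a local parameterization. Let $p\ge5$ and $\alpha\in\mathbb P^1(\mathbb F_p)$. After a change of variables in $\Gamma$ which moves $\alpha$ to $(1:0)$, define
\[
L_{p,\alpha}=\{F\in\cV:p^2\mid f_0,\ p\mid f_1\},\qquad
S_{p,\alpha}=\{F\in\cV:p\mid f_0,f_1,f_2\}.
\]
These lattices have index $p^3$. If $p\mid f_0,f_1$ then $\Disc F\equiv-4f_0f_2^3\bmod p^2$, and so
\begin{equation}\label{local}
p^2\mid\Disc F\iff F\in\bigcup_\alpha\,(L_{p,\alpha}\cup S_{p,\alpha}).
\end{equation}
A form not divisible by $p$ has at most one multiple root modulo $p$, so it lies in at most two of these $2(p+1)$ lattices.

\section{Lattice notation and properties}

Let $\Lambda$ be a lattice and $\cC$ a symmetric convex body in dimension four. The \emph{length} of a vector with respect to $\cC$ is the least $t$ for which it lies in $t\cC$. Let $n_1\ge n_2\ge n_3\ge n_4$ be the reciprocals of the successive minima. We use the following standard facts \cite[Chapters V and VIII]{Ca}. There is a basis $e_1,\dots,e_4$ of $\Lambda$ in which $\sum x_ie_i$ has length $\asymp\max|x_i|/n_i$. We have
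\begin{equation}\label{mink}
\#(\Lambda\cap t\cC)\asymp\prod_i(1+tn_i),\qquad
n_1n_2n_3n_4\asymp\frac{\vol\cC}{\operatorname{covol}\Lambda}.
\end{equation}
Finally, $n_4$ is comparable to the least length of a non-zero vector of the dual lattice, with respect to the polar body.

These facts are applied in two settings. For cubic forms, put
\[
\cC_z(U,V)=\{F:|A|\le U,\ |B|\le V\},
\]
a body of volume $\asymp U^2V^2$. The invariant pairing
\[
\langle F,G\rangle=f_0g_3-\tfrac13f_1g_2+\tfrac13f_2g_1-f_3g_0
=4\Im\left(A_F\bar A_G-3B_F\bar B_G\right)
\]
makes $\cV^*$ the dual of $\cV$, and the polar of $\cC_z(U,V)$ is comparable to $\cC_z(1/U,1/V)$. Cubes act as evaluations: $\langle F,(su+tv)^3\rangle=F(t,-s)$.

From now on $M=2X^{1/4}$. By Lemma \ref{coords}(i),
\begin{equation}\label{tube}
\cR(X;\cB(z,r))\subset\cC_z(M,rM)\qquad(0<r\le1).
\end{equation}

\begin{lemma}\label{minima}
For the lattice $\cV$ and the body $\cC_z(M,rM)$, with $r\le1$,
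\[
n_4\gg M\min(r,Y(z)^{-3/2}),\qquad n_1\ll M\max(1,rY(z)^{3/2}).
\]
\end{lemma}

\begin{proof}
A non-zero $G\in\cV^*$ has polar length $\asymp M|A|+rM|B|$. By Lemma \ref{coords}(ii) and (iv), this is $\gg rM$ if $G$ is non-singular and $\gg MY(z)^{-3/2}$ if $G$ is singular. Likewise, a non-zero $F\in\cV$ has length $\gg1/M$ if it is non-singular and $\gg Y(z)^{-3/2}/(rM)$ if it is singular.
\end{proof}

The second setting is the lattice $\Mat_2(\Z)$. Fix $z$. For $z'\in\uH$ and a real matrix $\gamma$, define $A,B\in\C$ by
\[
w_{z'}\circ\gamma=Aw_z+B\bar w_z,
\]
and let $\cC'_{z'}(U,V)=\{\gamma:|A|\le U,\ |B|\le V\}$. Here $\det\gamma=|A|^2-|B|^2$. The lattice $\Mat_2(\Z)$ is self-dual for the bilinear form attached to the determinant. So again the body has volume $\asymp U^2V^2$ and its polar is comparable to $\cC'_{z'}(1/U,1/V)$. The form $|w_{z'}\circ\gamma|^2$ has eigenvalues $(|A|\pm|B|)^2$, whence
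\begin{equation}\label{matdist}
|B|/|A|=\tanh\tfrac12\dist(\gamma z,z')\qquad(\det\gamma>0).
\end{equation}
For $\det\gamma<0$ the same holds with $A,B$ exchanged and $\gamma\bar z$ in place of $\gamma z$.

\begin{lemma}\label{measure}
Let $U,V>0$. Let $s(z')$ be the least length of a non-singular element of $\cV$ with respect to $\cC_{z'}(U,V)$, or of $\Mat_2(\Z)$ with respect to $\cC'_{z'}(U,V)$. In either case, for all $t>0$,
\[
\mu\{z'\in\cF:s(z')\le t\}\ll U^2V^2t^4.
\]
\end{lemma}

\begin{proof}
By scaling we may take $t=1$. The bound is trivial unless one of $U,V$ is below a small constant. Suppose that $V$ is, the other case being symmetric. By Lemma \ref{coords}(iv), a non-singular $F\in\cV\cap\cC_{z'}(U,V)$ has $|B|\le|A|/10$. Hence $\Delta=|\Disc F|$ satisfies $\Delta\ll U^4$, and $\dist(z',z_F)\ll V\Delta^{-1/4}$. Each $\Gamma$-class therefore accounts for a set of $z'\in\cF$ of measure $O(V^2\Delta^{-1/2})$. There are $O(T)$ classes with $0<\Delta\le T$, reducible ones included \cite{Sh}. Summing over classes gives $O(U^2V^2)$.

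For matrices the proof is the same, using \eqref{matdist} and $\Delta=(\det\gamma)^2$. By Hermite normal form there are $O(T)$ cosets $\Gamma\gamma$ with $0<\Delta\le T$.
\end{proof}

\section{Proof of Theorems}

Write $\cR=\cR(X;\cB(z,r))$ and let $\rho$ be as in \eqref{rho}. Theorem \ref{forms} splits into a main term and a sieving error.

\begin{proposition}\label{mainterm}
Suppose that $Z=\rho^{1/4}\ge5$. The number of irreducible forms in $\cR\cap\bigcap_{p\le Z}\Sigma_p$ is $\vol(\cR)\left(\prod_p\sigma_p+O(\rho^{-1/5})\right)$.
\end{proposition}

\begin{proposition}\label{tail}
For $Z\ge5$, the number of irreducible $F\in\cR\cap\cV$ such that $p^2\mid\Disc F$ for some $p>Z$ is $O\left(Xr^2(Z^{-1}+\rho^{-1/3})\right)$.
\end{proposition}

The first is proved at the end of this section and the second in Section \ref{sieve}.

\begin{proof}[Proof of Theorem \ref{forms}]
If $\rho\ge5^4$, combine the two propositions with \eqref{volume}. Otherwise it suffices that $\#(\cR\cap\cV)\ll Xr^2$, which follows from \eqref{mink}, \eqref{tube} and Lemma \ref{minima}.
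\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The conditions $F\in\cV^*$ and $D(F)\in\cD$ are given by a system $(\Sigma_p)$ of the permitted kind. The forms with $D(F)\le4$ contribute $O(1)$. So Proposition \ref{eisenstein} and Theorem \ref{forms} give
\[
N(X;\cB(z,r))=X\mu(\cB(z,r))\left(c+O(\rho^{-1/5})\right)
\]
for a constant $c$, which it remains to identify. Averaging over small balls, we find that $N(X;\Omega)/X\to c\mu(\Omega)$ when $\Omega$ is the part of $\cF$ below a fixed height.

For $T\ge1$, a class of irreducible forms with $T<Y(z_F)\le2T$ has $\gg T$ translates with $z_F\in\cB(iT,1)$. If $D(F)\le X$, these satisfy $f_j\ll MT^{j-3/2}$ and $f_0\ne0$, which allows $O(X)$ forms. Summing dyadically, there are $O(X/T)$ classes above height $T$. Hence $N(X;\cF)/X\to c$. On the other hand, $|H_3(-D)|$ has mean value 1 on $\cD$, by \cite{DH} and \cite[Corollary 4]{BV}. Thus $c=c_\cD$.
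\end{proof}

\begin{proof}[Proof of Corollary \ref{cusp}]
Let $K_T(z)=K(x,y/T)$ and $r=X^{-1/6}$. Then $\rho\to\infty$ uniformly near the support of $K_T$. Since $rT\to0$, the function $K_T$ varies by $o(1)$ on balls of radius $r$. Now integrate $K_T(z)N(X;\cB(z,r))/\mu(\cB(z,r))$ over $\R/\Z\times\R^+$ and apply Theorem \ref{main}, which also shows that only $O_K(X/T)$ points are involved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fields}]
Cubic fields correspond to $\mathrm{GL}_2(\Z)$-classes of irreducible forms in $\cV$ which are maximal at every $p$, and the discriminants agree. Maximality is a condition modulo $p^2$ of density $(1-p^{-2})(1-p^{-3})$, and it holds if $p^2\nmid\Disc F$ \cite{DH,BST}. For a totally real field the shape is the class of the Hessian \cite{Te}. A field with shape in our ball thus gives exactly two forms $\pm F$ with $z_F$ in the ball. Apply Theorem \ref{forms} with $X/27$ in place of $X$. (For bounded $\rho$ the upper bound given by that theorem at $X$ suffices.)
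\end{proof}

\begin{proof}[Proof of Proposition \ref{hole}]
We may assume $\dist(z,z_0)\le1$, and we let constants depend on $k$ and $z_0$. Write $z=\omega_1/\omega_2$, where $\fa=\Z\omega_1+\Z\omega_2$ and $\fa^k=(\beta)$. Then $|\omega_i|^2\asymp N\fa\sqrt D$ and $|\beta|=(N\fa)^{k/2}$. If $a_0$ is the leading coefficient of an integral quadratic with root $z_0$, then
\[
\xi=a_0\omega_2^2(z-z_0)(z-\bar z_0)
\]
is a non-zero element of $\fa^2$. The two numbers $\xi^{(k-1)/2}\omega_i/\beta$ are algebraic integers with non-real ratio. One of them is therefore non-real, and has modulus at least $\sqrt D/2$. This gives $|z-z_0|^{(k-1)/2}D^{k/4}\gg D^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Sufficiency is contained in Theorem \ref{main}. Suppose that the asymptotic holds uniformly and that $r_0\le CX^{-1/4}$ along a sequence of $X\to\infty$. Choose an imaginary quadratic $z_0\in\Omega$. Let $\nu_X$ be the measure on $\C$ with mass $\pi/(3c_\cD X^{1/2})$ at $X^{1/4}(z-z_0)/\Im z_0$, for each point $z$ counted by $N(X;\cB(z_0,1))$. By Theorem \ref{main} these measures are uniformly bounded on unit discs. A subsequence therefore converges vaguely to a tempered measure $\nu$.

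By hypothesis, $\nu$ gives mass $\pi t^2$ to every disc of radius $t>C$. So the difference between $\nu$ and Lebesgue measure is annihilated by convolution with the indicator of each such disc. The Fourier transforms $tJ_1(2\pi t|\xi|)/|\xi|$ of these indicators have no common zero. Hence $\nu$ is Lebesgue measure. But $\nu$ vanishes near the origin by Proposition \ref{hole}, a contradiction.
\end{proof}

\subsection{Evaluation of the main term}

We prove Proposition \ref{mainterm}. In the basis $e_i$ attached to $\cV$ and $\cC_z(M,rM)$, the set $\cR$ is semialgebraic of bounded complexity and lies in a box with sides $O(n_i)$. Here $n_i\gg\rho$ and $\prod n_i\asymp\vol\cR$. By Davenport's lemma \cite{Da}, the number of integer points in such a set equals its volume, with an error bounded by a constant times one plus the volumes of its proper coordinate projections. Thus, for $q\ll\rho$, each class of $\cV$ modulo $q$ has
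\begin{equation}\label{classes}
q^{-4}\vol(\cR)\left(1+O(q/\rho)\right)
\end{equation}
points in $\cR$.

The forms irreducible modulo $p$ have density $\gg1$. By \eqref{classes}, the number of $p\le Z$ modulo which $F\in\cR\cap\cV$ is irreducible has mean $\asymp\pi(Z)$ and variance $O(\pi(Z)+\pi(Z)^2Z^2/\rho)$. By Chebyshev's inequality the reducible forms make up a proportion $O(\pi(Z)^{-1}+Z^2/\rho)$. This is acceptable, so we may ignore irreducibility.

Let $n$ be the product of the primes $p\le Z$ with $F\notin\Sigma_p$. If $n>1$, fix $p\mid n$ and pair the divisors $q$ and $pq$. This shows that
\[
\Big|1_{n=1}-\sum_{q\mid n,\ q\le Z}(-1)^{\omega(q)}\Big|\le\#\{q\mid n:Z<q\le Z^2\},
\]
where $\omega(q)$ is the number of prime factors of $q$. Let $\beta(q)=\prod_{p\mid q}(1-\sigma_p)$, which is $O_\epsilon(q^{-2+\epsilon})$ by \eqref{local}. For square-free $q\le Z^2$, by \eqref{classes}, the number of forms failing $\Sigma_p$ at every $p\mid q$ is $\beta(q)\vol(\cR)(1+O(q^2/\rho))$. Summing over $q$, the number of forms with $n=1$ is
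\[
\vol(\cR)\Big(\prod_p\sigma_p+O_\epsilon(Z^{-1+\epsilon}+Z^{1+\epsilon}/\rho)\Big).
\]
This proves the proposition.\qed

\section{The sieving error term}\label{sieve}

It remains to prove Proposition \ref{tail}. Put $R=\rho^{2/3}$, and cover $\cB(z,r)$ by $O((rM/R)^2)$ balls of radius $R/M$ with centers in $\cB(z,r)$. These centers have height $\asymp Y(z)$, and each may be moved into $\cF$. Changing notation, we may therefore assume that
\begin{equation}\label{setup}
z\in\cF,\qquad Y=\Im z,\qquad r=R/M\le 1,\qquad R\ge1,\qquad RY\ll M^{2/3},
\end{equation}
and it is enough to prove the bound
\begin{equation}\label{goal}
O\left(W(Z^{-1}+R^{-1/2})\right),\qquad W=M^2R^2.
\end{equation}

Let $\cC=\cC_z(M,R)$, and let $n_i,e_i$ be attached to $\cV$ and $\cC$. By \eqref{setup} we have $RY^{3/2}\ll M$. So Lemma \ref{minima} and \eqref{mink} give
\begin{equation}\label{sides}
n_1n_2n_3n_4\asymp W,\qquad n_1\ll M,\qquad n_2\gg M^{1/3},\qquad n_4\gg R.
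\end{equation}
In particular $\#(\cV\cap\cC)\ll W$, and we may assume that $R$ is large. By \eqref{local}, the four lemmas below cover all the forms to be counted, and together they give \eqref{goal}.

\begin{lemma}\label{easy}
Among the irreducible $F\in\cR\cap\cV$, there are $O(W/Z)$ with $p\mid f_0,f_1$ for some $p>Z$. Of the others, $O(W/R)$ lie in some $S_{p,\alpha}$ with $p>\max(Z,M)$.
\end{lemma}

\begin{proof}
Lemma \ref{coords}(iii) gives $0\ne f_0\ll MY^{-3/2}$ and $f_1\ll MY^{-1/2}$. Two forms of $\cC$ with the same $f_0,f_1$ differ by a singular form $G$, and $\|G\|_z\ll R$ by Lemma \ref{coords}(ii). So, given $f_0$ and $f_1$, the coefficients $f_2$ and $f_3$ lie in intervals of lengths $O(RY^{1/2})$ and $O(RY^{3/2})$. There are $O(M^2Y^{-2}p^{-2})$ pairs $(f_0,f_1)$ divisible by $p$ with $f_0\ne0$. This proves the first claim.

For the second, there are $O(M^2R)$ choices of $f_0,f_1,f_2$. If $F\in S_{p,\alpha}$, then $p$ divides the coefficients of $9Q_F$. Since $0<f_1^2-3f_0f_2\ll M^2$, there are $O(1)$ choices of $p$. Also $p\nmid f_0$, since otherwise $p\mid f_1$. So $f_1f_2\equiv9f_0f_3$ determines $f_3$ modulo $p$. As $RY^{3/2}\ll M<p$, this leaves $O(1)$ values of $f_3$.
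\end{proof}

\subsection{Small primes}

\begin{lemma}\label{small}
There are $O(W/Z+W/R)$ irreducible $F\in\cV\cap\cC$ with $p^2\mid\Disc F$ for some $Z<p\le M^{1/6}$.
\end{lemma}

\begin{proof}
Write $F=\sum x_ie_i$ with $x_i\ll n_i$, and discard the $O(W/R)$ forms with $x_4=0$. Divide the rest into slices on which $(x_3,x_4)$ is fixed. If $e_i^*$ is the dual basis of $\cV^*$, the slice is orthogonal to
\[
G=x_4e_3^*-x_3e_4^*\ne0.
\]
If $Q_G=0$, then $G$ is a multiple of the cube of a rational linear form, and every form in the slice has a rational zero. We may therefore assume that $Q_G\neq0$. Let $\kappa$ be the greatest common divisor of its coefficients.

Since $\langle\,\cdot\,,G\rangle\ll n_3n_4$ on $\cC$, we have $M|A_G|+R|B_G|\ll n_3^2$. If $G$ is non-singular, then $\kappa^2\le|D(G)|\ll n_3^8$. If $G$ is singular, then $\|G\|_z\ll n_3^2/M$, and its coefficients are $\ll Y^{3/2}n_3^2/M\ll n_3^2$. In both cases
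\begin{equation}\label{kappa}
\kappa\ll n_3^4.
\end{equation}

Let $\theta_p$ be the proportion of $(x_1,x_2)\bmod p^2$ for which $p^2\mid\Disc F$. We claim that
\begin{equation}\label{theta}
\theta_p\ll p^{-1}\ \text{ if }p\nmid(x_3,x_4),\qquad
\theta_p\ll p^{-2}\ \text{ if }p\nmid\kappa.
\end{equation}
If $p\nmid(x_3,x_4)$, the slice reduces modulo $p$ to an affine plane $\Pi$ which misses the origin and spans the hyperplane $G^\perp$. The forms with a multiple root at $\alpha$ make up a two-dimensional subspace, and any two of these subspaces are complementary. So at most one of them lies in $G^\perp$. It meets $\Pi$ in at most $p$ points, and each of the others meets $\Pi$ in at most one. This gives the first bound.

Now let $p\nmid\kappa$, which implies $p\nmid(x_3,x_4)$. The hyperplane $G^\perp$ contains at most three cubes up to scaling. So at most three points of $\Pi$ have a triple root, and they have $O(p^2)$ lifts modulo $p^2$. At each of the $O(p)$ points of $\Pi$ with a multiple root $\alpha$, membership in $L_{p,\alpha}$ is a linear condition on the lift. It is non-trivial unless $e_1$ and $e_2$ both vanish at $\alpha$. In that event evaluation at $\alpha$ would have kernel $G^\perp$, so $G$ would be a multiple of a cube modulo $p$, contrary to $p\nmid\kappa$. This proves \eqref{theta}.

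Since $p^2\ll n_2$, the number of forms to be counted is
\[
\ll n_1n_2\sum_{x_3}\sum_{x_4\ne0}\sum_p\theta_p.
\]
The terms with $p\nmid\kappa$ contribute $O(W/Z)$. So do those with $p\mid(x_3,x_4)$, because there are $O(n_3n_4/p^2)$ such pairs with $x_4\ne0$.

In the remaining terms $\theta_p\ll1/p$, and $G$ is a non-zero multiple of a cube modulo $p$. Three pairwise non-proportional cubes are linearly independent, so $(x_3:x_4)$ is one of at most two points of $\mathbb P^1(\mathbb F_p)$. For $p\le n_3$ this allows $O(n_3n_4/p)$ pairs with $x_4\ne0$, and the contribution is again $O(W/Z)$. Finally, by \eqref{kappa}, each $\kappa$ has $O(1)$ prime factors $p>n_3$. These contribute $O(W/n_3)=O(W/R)$.
\end{proof}

\subsection{Intermediate primes}

\begin{lemma}\label{medium}
Let $\Lambda$ run over the lattices $L_{p,\alpha}$ and $S_{p,\alpha}$ with $\alpha\ne(1:0)$ and $\max(Z,M^{1/6})<p\le M$. Then
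\[
\sum_\Lambda\#(\Lambda\cap\cC)\ll W(Z^{-1}+R^{-1/2}).
\]
\end{lemma}

\begin{proof}
Put $\lambda=R^{1/2}$. If $\Lambda\cap\cC$ contains four independent vectors, then $\#(\Lambda\cap\cC)\ll W/p^3$ by \eqref{mink}. These lattices contribute $O(W/Z)$. For the others the fourth factor of the product in \eqref{mink} is bounded, so
\[
\#(\Lambda\cap\cC)\ll\lambda^3\,\#(\Lambda\cap\lambda^{-1}\cC).
\]
As $\lambda^3M^2=WR^{-1/2}$, it suffices to show that there are $O(M^2)$ pairs $(\Lambda,G)$ with $G\in\Lambda\cap\lambda^{-1}\cC$. By \eqref{sides} we have $n_i/\lambda\gg1$ and $\prod(n_i/\lambda)\asymp M^2$. Hence, for $1\le t\le M$,
\begin{equation}\label{shrunk}
\#(\cV\cap(t\lambda)^{-1}\cC)\ll1+n_1/t+M^2/t^2\ll M^2/t^2.
\end{equation}

By \eqref{shrunk} with $t=p$, the pairs with $p\mid G$, including those with $G=0$, number
\[
\ll\sum_{M^{1/6}<p\le M}p\cdot\frac{M^2}{p^2}\ll M^2.
\]
In the other pairs, $G$ and $p$ determine $\Lambda$ up to two choices. If $G$ is non-singular then $p\mid\Disc G\ll M^4$, which leaves $O(1)$ primes. There are $O(M^2)$ such $G$ by \eqref{shrunk}.

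If $G$ is singular then $\|G\|_z\ll R/\lambda=\lambda$, so $g_j\ll\lambda Y^{j-3/2}$. Also $(g_0,g_1)\ne(0,0)$, since $p\nmid G$ and $\alpha\ne(1:0)$. Thus $\lambda Y^{-1/2}\gg1$, and there are $O(\lambda^3)$ choices of $g_0,g_1,g_2$. The discriminant is then a non-constant polynomial in $g_3$, with at most two zeros. So there are $O(R^{3/2})=O(M)$ such $G$, and at most $M$ primes for each.
\end{proof}

\subsection{Large primes}

\begin{lemma}\label{large}
For $P\ge M$, the number of irreducible $F\in\cR$ lying in some $L_{p,\alpha}$ with $P<p\le2P$ is
\[
\ll W\left((Pr)^{-1/2}+R^{-4/3}(Pr)^{-1/3}\right).
\]
\end{lemma}

Since $Mr=R$, these bounds sum over $P=2^jM$ to $O(WR^{-1/2})$.

\begin{proof}
\emph{Step 1: reducing the discriminant.} If $F$ has coefficients $(p^2a,pb,c,d)$, then $pF(u,v)=f(pu,v)$, where $f$ has coefficients $(a,b,c,pd)$. So each form to be counted satisfies
\[
pF=f\circ\gamma,\qquad f\in\cV,\quad\gamma\in\Mat_2(\Z),\quad\det\gamma=p.
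\]
Here $f$ is irreducible, $D(f)=D(F)/p^2$ and $z_f=\gamma z_F$. Also $p\nmid f$, because $p^6>\Disc F$. Put $h=M/\sqrt P$. We may take $f$ in a set $\cA$ of representatives, with $z_f\in\cF$, for the classes of irreducible forms with $0<D(f)\le X/P^2$. Then $|\cA|\ll h^4$, and $Y(z_f)\ll h^{2/3}$ by Lemma \ref{coords}.

Call $\gamma\in\Mat_2(\Z)$ \emph{admissible} for $f$ if its determinant is a prime $p\in(P,2P]$, if $f\circ\gamma\equiv0\bmod p$, and if $\dist(\gamma z,z_f)\le r$. Let $\nu(f)$ be the number of primes which arise in this way. Given $f$ and $p\nmid f$, the lattice $\gamma\Z^2$ corresponds to one of at most three roots of $f$ modulo $p$, and it determines the class of $F$. Each class has $O(1+rY)=O(1)$ members in $\cR$. It therefore suffices to bound $\sum_{f\in\cA}\nu(f)$.

\emph{Step 2: each line gives $O(1)$ primes.} Fix $f\in\cA$ and a line $\gamma(x)=\gamma_0+x\gamma_1$, $x\in\Z$, in $\Mat_2(\Z)$ which contains at least two admissible matrices. Since $z$ and $z_f$ lie in $\cF$ and have height $O(M)$, the coefficients of $f$ and the entries of admissible matrices are bounded by a fixed power of $M$. We may assume the same of $\gamma_0$ and $\gamma_1$.

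If $\det\gamma(x)$ is constant, or if $\gamma_0$ and $\gamma_1$ are proportional, only one prime occurs. Otherwise $\det\gamma(x)$ has at most two roots $\xi$, each of degree at most two over $\Q$, and each $\gamma(\xi)$ has rank one. Choose a column vector $\mathbf v$ among $(1,0),(0,1),(1,1)$ outside the kernels of these matrices. An irreducible cubic form has no non-trivial zero over a field of degree at most two, so $f(\gamma(\xi)\mathbf v)\ne0$. Hence the resultant of $\det\gamma(x)$ and $f(\gamma(x)\mathbf v)$ is a non-zero integer, bounded by a fixed power of $M$. Every prime arising on the line divides it and exceeds $M$. So there are $O(1)$ such primes.

\emph{Step 3: counting lines.} Let $n_i'=n_i'(z')$ be attached to $\Mat_2(\Z)$ and the body $\cC'_{z'}=\cC'_{z'}(r^{-1/2},r^{1/2})$, so that $\prod n_i'\asymp1$. Put
\[
\ell(z')=n_1'+1/n_4',\qquad\lambda=2\sqrt{Pr}\ge1.
\]
By \eqref{matdist}, the matrices admissible for $f$ lie in $\lambda\cC'_{z_f}$. The lattice points of this body lie on $O(\prod_{i\ge2}(1+\lambda n_i'))$ lines parallel to the first basis vector. Since $n_1'\gg1$, we have $n_2'n_3'n_4'\ll1$ and $n_2'n_3'\ll1/n_4'$. Step 2 now gives
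\begin{equation}\label{lines}
\nu(f)\ll\lambda^3+\lambda^2\ell(z_f).
\end{equation}

The function $\ell$ is $\Gamma$-invariant. If $\dist(z',z'')\le r$, then $w_{z''}=aw_{z'}+b\bar w_{z'}$ with $a\ll1$ and $b\ll r$. The coordinates $(A,B)$ change to $(aA+b\bar B,\,aB+b\bar A)$. Thus $\cC'_{z'}$ and $\cC'_{z''}$ are comparable, and $\ell(z')\asymp\ell(z'')$. Averaging over $\cB(z_f,r)$ and folding into $\cF$, we obtain
\begin{equation}\label{unfold}
\sum_{f\in\cA}\ell(z_f)\ll r^{-2}\int_\cF m(z')\ell(z')\,d\mu(z'),
\end{equation}
where $m(z')$ is the number of irreducible forms in $\cV\cap\cC_{z'}(h,rh)$. By Lemma \ref{coords}(iv), $m$ is supported on a set $\cF_0\subset\cF$ on which
\[
Y'=\Im z'\ll h^{2/3}\le M^{1/3}.
\]
All norms below are taken over $\cF_0$ with respect to $\mu$.

\emph{Step 4: the norm of $\ell$.} A non-zero integral matrix sends one of the standard basis vectors, for which $|w_z|\ll Y^{1/2}$, to a non-zero integral vector, for which $|w_{z'}|\ge Y'^{-1/2}$. If the matrix is singular, it follows that
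\[
|A|=|B|\gg(YY')^{-1/2}\gg r^{1/2},
\]
because $rYY'\ll RYM^{-2/3}\ll1$ by \eqref{setup}. So non-zero singular matrices have length $\gg1$ with respect to both $\cC'_{z'}$ and its polar. Lemma \ref{measure}, applied to these two bodies, gives $\mu\{z'\in\cF_0:\ell(z')>t\}\ll t^{-4}$. Hence
\begin{equation}\label{ellnorm}
\|\ell\|_3\ll1.
\end{equation}

\emph{Step 5: the norm of $m$.} Let $W_0=h^4r^2=W/P^2$, and let $n_i''$ be attached to $\cV$ and $\cC_{z'}(h,rh)$, so that $\prod n_i''\asymp W_0$. If $m(z')\ne0$ then $n_1''\ge1$, and \eqref{mink} gives
\[
m(z')\ll (n_1'')^2+W_0/n_4''+W_0.
\]
On $\cF_0$ a non-zero singular integral form has $|A|\asymp|B|\gg Y'^{-3/2}\gg1/h$. So its length is $\gg W_0^{-1/2}$ and its polar length is $\gg1$. Let $s$ and $s^*$ be the least length and the least polar length of a non-singular integral form. It follows that
\[
m\ll W_0+s^{-2}1_{s\le1}+W_0/s^*.
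\]
By Lemma \ref{measure}, $\mu\{s\le t\}\ll W_0t^4$ and $\mu\{s^*\le t\}\ll t^4/W_0$. The first bound gives $\int s^{-3}1_{s\le1}\,d\mu\ll W_0$, and the second gives $\|1/s^*\|_{3/2}\ll W_0^{-1/4}$. Hence
\begin{equation}\label{mnorm}
\|m\|_{3/2}\ll W_0+W_0^{2/3}+W_0^{3/4}\ll W_0+W_0^{2/3}.
\end{equation}

Finally, apply H\"older's inequality in \eqref{unfold} and insert \eqref{ellnorm} and \eqref{mnorm}. With \eqref{lines} this gives
\[
\sum_{f\in\cA}\nu(f)\ll\lambda^3h^4+\lambda^2r^{-2}W_0^{2/3}
\ll W(Pr)^{-1/2}+WR^{-4/3}(Pr)^{-1/3}.\qedhere
\]
\end{proof}

This establishes \eqref{goal} and completes the proof of Proposition \ref{tail}.

\end{document}
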